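\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Minimal Length Maximal Green Sequences by Counting Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garver, McConville, and Serhiyenko determined the minimal length of a maximal green sequence for every quiver of mutation type $\mathbb{D}$ or $\widetilde{\mathbb{A}}$. We give a short proof of their formulas. The lower bounds come from counting the flips needed to rotate a triangulation of a punctured disk or an annulus. The upper bounds come from explicit lists of $\bc$-vectors.
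\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Keller's rule \cite{Keller} colors the vertices of a quiver green or red as the quiver is mutated. A \textbf{maximal green sequence} mutates only green vertices and ends when all vertices are red. The lengths of these sequences were studied by Br\"ustle, Dupont, and P\'erotin \cite{BDP}. The minimal length was found in mutation type $\mathbb{A}$ by Cormier, Dillery, Resh, Serhiyenko, and Whelan \cite{CDRSW}, and in mutation types $\mathbb{D}$ and $\widetilde{\mathbb{A}}$ by Garver, McConville, and Serhiyenko \cite{GMS}. We reprove both theorems of \cite{GMS} in full (see Theorems~\ref{thm:D} and~\ref{thm:A}), with explicit sequences attaining the minimum.

The proof in \cite{GMS} uses scattering diagrams, following Muller \cite{Muller}, to remove branches of type $\mathbb{A}$. Its longest part concerns the type $\mathbb{D}$ quivers of Type~IV. There the lower bound assigns arcs to vertices by a rule with six cases and then repairs the collisions, and the upper bound follows laminations through five stages of flips. Later work gives other constructions of maximal green sequences \cite{BMRYZ,GDL}, but we know of no other proof of the type $\mathbb{D}$ lower bound.

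Our main simplification is to watch boundary segments instead of arcs. In a triangulated punctured disk, the triangle on a boundary segment points left, right, or at the puncture. Certain segments must reverse direction during a maximal green sequence. Each of them either uses a flip of its own or points at the puncture at some moment. The second option requires an extra radius, which costs two flips and serves at most two segments. This count (Lemma~\ref{lem:count}) replaces \cite[Section~8.1]{GMS}.

We rely on two published results, both also used in \cite{GMS}: the surface model for mutation \cite{FST}, and the fact that a maximal green sequence ends at the rotated triangulation \cite{BQ}. Vatne's classification \cite{Vatne} serves to state the type $\mathbb{D}$ formula. We use no result of \cite{GMS}. We also make no appeal to scattering diagrams, $\tau$-tilting theory, shear coordinates, or the type $\mathbb{A}$ formula.

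Several ideas come from earlier work. Contracting a boundary segment next to an ear is Pournin's method for bounding flip distances \cite{Pournin}, applied to punctured disks in \cite{PP}. The case of Lemma~\ref{lem:count} without ears is due to Ceballos and Pilaud \cite[Lemma~3]{CP}, and the record of left and right directions is a version of the canopy of a binary tree (see \cite{PV}). Lemma~\ref{lem:shuffle} is an easily tested case of the component preserving mutations of Bucher, Machacek, Runburg, Yeck, and Zewde \cite{BMRYZ}, who also apply their method to minimal lengths. The merging of triangles in Lemma~\ref{lem:annulus_lower} adapts a device from \cite[Section~8.1]{GMS}.

Section~\ref{sec:mgs} expresses green mutation as a rule on vectors, and Section~\ref{sec:shuffle} uses this rule to combine maximal green sequences of subquivers. Section~\ref{sec:surfaces} recalls the surface model. In Section~\ref{sec:D} we state the type $\mathbb{D}$ formula and reduce it to two bounds, which are proved in Section~\ref{sec:disk}. Section~\ref{sec:A} treats type $\widetilde{\mathbb{A}}$, and Section~\ref{sec:remarks} records two consequences of the proofs.

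\section{Maximal green sequences}\label{sec:mgs}

A \textbf{quiver} $Q$ is a finite directed graph without loops or 2-cycles, with vertex set $Q_0$. Let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$, and write $[x]_+=\max(x,0)$. \textbf{Mutation} at a vertex $r$ reverses the arrows at $r$ and, for $i,j\ne r$, replaces $b_{ij}$ by
\begin{equation}\label{eq:mutation}
b_{ij}+[b_{ir}]_+b_{rj}+b_{ir}[b_{jr}]_+.
\end{equation}

The \textbf{framed quiver} $\widehat Q$ has an additional vertex $i'$ and an arrow $i\to i'$ for each $i\in Q_0$. The additional vertices are never mutated. After any sequence of mutations of $\widehat Q$, the \textbf{$\bc$-vector} of $i\in Q_0$ is $\bc_i=(b_{ij'})_{j\in Q_0}$. The vertex $i$ is \textbf{green} if $\bc_i\ge0$ and \textbf{red} if $\bc_i\le0$.

\begin{definition}[\cite{Keller}]
A \textbf{maximal green sequence} of $Q$ is a sequence of mutations at green vertices that starts from $\widehat Q$ and leaves every vertex of $Q_0$ red. We write $\ell(Q)$ for the minimal length of such a sequence.
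\end{definition}

We identify each vertex $x\in Q_0$ with its unit vector in $\Z^{Q_0}$, and write $\bc(x)$ for the $x$-coordinate of a vector $\bc$. Summing over the arrows of the original quiver $Q$, define the skew-symmetric form
$$\omega(\bc,\beta)=\sum_{x\to y}\bigl(\bc(x)\beta(y)-\bc(y)\beta(x)\bigr).$$
The following rule is standard.

\begin{lemma}\label{lem:rule}
In a sequence of green mutations starting from $\widehat Q$, mutation at the vertex with $\bc$-vector $\beta$ replaces $\beta$ by $-\beta$ and every other $\bc$-vector $\bc$ by $\bc+[\omega(\bc,\beta)]_+\beta$.
\end{lemma}

\begin{proof}
If $r$ is green, then \eqref{eq:mutation} replaces $\bc_i$ by $\bc_i+[b_{ir}]_+\bc_r$ for $i\ne r$. So it suffices to show that $b_{ij}=\omega(\bc_i,\bc_j)$ at every step. This holds in $\widehat Q$, and by bilinearity and \eqref{eq:mutation} it is preserved by each green mutation.
\end{proof}

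The $\bc$-vectors at any moment form a basis, so they are distinct. We therefore record a maximal green sequence as the list of $\bc$-vectors that it mutates, called its \textbf{terms}. A term $\beta$ \textbf{involves} $x$ if $\beta(x)>0$.

\begin{example}\label{ex:A2}
The quiver $u\to v$ has the maximal green sequence $(v,u+v,u)$. Its successive sets of $\bc$-vectors are
$$\{u,\ v\},\qquad \{u+v,\ -v\},\qquad \{-u-v,\ u\},\qquad \{-v,\ -u\}.$$
\end{example}

\section{Shuffles and quivers with branches}\label{sec:shuffle}

Partition $Q_0$ into \textbf{blocks}, and choose a maximal green sequence of the full subquiver on each block. A \textbf{shuffle} lists all of their terms, keeping the order within each block.

\begin{lemma}\label{lem:shuffle}
A shuffle is a maximal green sequence of $Q$ if the arrows between different blocks can be partitioned into pieces of the following two kinds:
\begin{itemize}
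\item[a)] an arrow $x\to y$, where all terms involving $x$ precede all terms involving $y$;
\item[b)] a path $v\to y\to u$, where $u\to v$ is a block with sequence $(v,u+v,u)$, and all terms involving $y$ lie between the terms $v$ and $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Run the sequences of the blocks separately, in the order given by the shuffle. Let $\beta$ be the next term and let $\bc$ be a current $\bc$-vector of another block. By Lemma~\ref{lem:rule}, it suffices to show that $\omega(\bc,\beta)\le0$.

A term that does not involve $x$ changes no $x$-coordinate. Hence $\bc(x)\ge0$ before the first term involving $x$, and $\bc(x)\le0$ after the last one. It follows that a piece of kind a) contributes $\bc(x)\beta(y)-\bc(y)\beta(x)\le0$. A piece of kind b) contributes
$$\bigl(\bc(v)-\bc(u)\bigr)\beta(y)+\bc(y)\bigl(\beta(u)-\beta(v)\bigr).$$
If $\beta(y)>0$, then the block $u\to v$ is in one of the two middle states of Example~\ref{ex:A2}, so $\bc(v)\le\bc(u)$. The second summand vanishes unless $\beta=v$, when $\bc(y)\ge0$, or $\beta=u$, when $\bc(y)\le0$. Thus both summands are nonpositive.
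\end{proof}

We say that $Q$ is \textbf{grown} from $C$ if it is obtained from $C$ by repeatedly attaching an arrow or an oriented 3-cycle that shares exactly one vertex with the quiver built so far. The next bound corresponds to the construction in \cite[Section~5]{GMS}.

\begin{corollary}\label{cor:grow}
If $Q$ is grown from $C$ and $s$ of the attachments are 3-cycles, then
$$\ell(Q)-|Q_0|\le\ell(C)-|C_0|+s.$$
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:shuffle} to each attachment, with the old vertices as one block and the new vertices as the other. Put a new source before the old sequence and a new sink after it. For a 3-cycle $y\to u\to v\to y$ attached at $y$, put $v,u+v$ before the old sequence and $u$ after it.
\end{proof}

\section{Quivers defined by triangulated surfaces}\label{sec:surfaces}

We recall what we need from \cite[Sections~4, 6, 7, and~9]{FST}. Our surface is an annulus or a once-punctured disk. It has $n\ge2$ marked points on its boundary, with at least one on each component, and these divide the boundary into \textbf{segments}. A \textbf{triangulation} $\T$ means an ideal triangulation, and it has $n$ arcs. A \textbf{flip} exchanges the two diagonals of a quadrilateral. An arc is a \textbf{radius} if it ends at the puncture, a \textbf{bridge} if it joins two boundary components, and \textbf{peripheral} otherwise. A triangle is an \textbf{ear} if two of its sides are segments, and \textbf{internal} if none is. Let $\tau(\T)$ be the number of internal triangles that do not have the puncture as a vertex.

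The quiver $Q_\T$ has the arcs of $\T$ as vertices. Each triangle that is not self-folded contributes an arrow between any two of its sides that are arcs, following the orientation of the surface. The radius of a self-folded triangle receives copies of the arrows at the enclosing loop, and 2-cycles are cancelled. The quivers of mutation type $\widetilde{\mathbb{A}}(n_1,n_2)$ are those of the annulus with $n_1$ and $n_2$ marked points on its two components. In the same way, the punctured disk gives mutation type $\mathbb{D}_n$, and unpunctured polygons give mutation type $\mathbb{A}$.

A peripheral arc $\gamma\in\T$ cuts off a triangulated polygon. If we enter this polygon from $\gamma$ one triangle at a time, each triangle attaches nothing, an arrow, or a 3-cycle. So the quiver of this polygon, with $\gamma$ included, is grown from the vertex $\gamma$ and has one 3-cycle for each internal triangle.

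In the annulus, mutations correspond to flips. In the disk, they correspond to flips of \textbf{tagged triangulations}. A tagged triangulation is a triangulation together with, when there are at least two radii, a common tag (plain or notched) on the radii. When there is only one radius, that radius and its loop are read as two radii with opposite tags. A tagged flip changes the underlying triangulation by an ordinary flip. It keeps the tag if there are at least two radii both before and after.

The \textbf{rotation} $\rho$ slides each boundary endpoint of an arc to the next marked point, along the boundary orientation induced by an orientation of the surface. The \textbf{tagged rotation} applies $\rho$ and changes the tag, if there is one. The convention for arrows determines which orientation appears in the next theorem, and our arguments apply to either.

\begin{theorem}[{\cite[Theorem~3.8 and Section~1]{BQ}}]\label{thm:rotation}
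The flips corresponding to a maximal green sequence of $Q_\T$ take $\T$ to its tagged rotation.
\end{theorem}

\begin{definition}
Let $d(\T)$ be the minimal length of a sequence of ordinary flips from $\T$ to $\rho\T$. In the disk, we require the sequence to visit a triangulation with exactly one radius.
\end{definition}

The tag can change only by passing through a triangulation with one radius. Forgetting the tags in Theorem~\ref{thm:rotation} therefore gives
\begin{equation}\label{eq:distance}
\ell(Q_\T)\ge d(\T).
\end{equation}

\section{Quivers of mutation type $\mathbb{D}_n$}\label{sec:D}

For $k\ge3$ and $I\subset\Z/k\Z$, let $W(k,I)$ consist of the oriented cycle $a_1\to\cdots\to a_k\to a_1$ and, for each $i\in I$, a vertex $b_i$ with arrows $a_{i+1}\to b_i\to a_i$.

By \cite[Theorem~3.1]{Vatne}, a quiver of mutation type $\mathbb{D}_n$ consists of one of the following \textbf{cores}, with \textbf{branches} glued to it. A branch at $x$ is a quiver of mutation type $\mathbb{A}$, possibly a single vertex, that meets the rest of the quiver only in $x$. Within the branch, $x$ either has degree at most 1, or has degree 2 and lies on a 3-cycle.

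\begin{itemize}
\item \textbf{Type I:} a path $a - c - b$ with any orientation, and a branch at $c$.
\item \textbf{Type II:} the arrows $c\to d$, $d\to a\to c$, and $d\to b\to c$, and branches at $c$ and $d$.
\item \textbf{Type III:} the cycle $c\to b\to d\to a\to c$, and branches at $c$ and $d$.
\item \textbf{Type IV:} the quiver $W(k,I)$, and a branch at each $b_i$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~6.1]{GMS}}]\label{thm:D}
Let $Q$ be of mutation type $\mathbb{D}_n$, and let $s$ be the total number of 3-cycles in its branches.
\begin{itemize}
\item[i)] In Type I, $\ell(Q)=n+s$.
\item[ii)] In Type II, $\ell(Q)=n+s+1$.
\item[iii)] In Type III, $\ell(Q)=n+s+2$.
\item[iv)] In Type IV, $\ell(Q)=n+s+k+m-2$, where $m=|\{i:\deg(a_i)=4\}|$.
\end{itemize}
\end{theorem}

\begin{proof}
A branch at $x$ is the quiver of a triangulated polygon, and the degree condition says that the arc $x$ cuts off an ear. Remove this ear, so that $x$ becomes a side. We get a triangulation $\T$ of the punctured disk with $Q_\T=Q$ by gluing these polygons to the following configuration:
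\begin{itemize}
\item in Type IV, radii $a_1,\dots,a_k$, where the triangle between $a_i$ and $a_{i+1}$ has third side $b_i$ if $i\in I$, and a segment otherwise;
\item in Type III, radii $a,b$ inside a digon with sides $c,d$;
\item in Type II, a self-folded triangle with arcs $a,b$ inside a digon with sides $c,d$;
\item in Type I, one of the last two configurations, with a segment in place of $d$.
\end{itemize}
Let $k(\T)$ be the number of radii, and let $m(\T)$ be the number of radii that border only internal triangles. Their values are as follows.
$$\begin{array}{c|cccc}
 & \text{I} & \text{II} & \text{III} & \text{IV}\\ \hline
\tau(\T) & s & s+1 & s & s\\
(k(\T),m(\T)) & (1,1)\text{ or }(2,0) & (1,1) & (2,2) & (k,m)
\end{array}$$
In every type, the claimed length is $n+\tau(\T)+k(\T)+m(\T)-2$. This is a lower bound by \eqref{eq:distance} and Theorem~\ref{thm:disk_lower} below.

The quiver $Q$ is grown from its core $C$. By Corollary~\ref{cor:grow}, it remains to show that $\ell(C)-|C_0|$ is at most $0$, $1$, $2$, and $k+m-2$ in the four types. The Type I core is grown from one vertex by attaching arrows. The other cores are $W(3,\{1\})$, $W(4,\emptyset)$, and $W(k,I)$, and Theorem~\ref{thm:disk_upper} below gives the required bound for each.
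\end{proof}

\section{The punctured disk and Type IV quivers}\label{sec:disk}

\subsection{Lower bound on the number of flips}

We name arcs and triangles by their lifts to the universal cover. The boundary marked points lift to $\Z$ and the puncture to $\infty$. The deck group is generated by $x\mapsto x+n$, and $\rho$ acts by $x\mapsto x+1$. All objects are counted up to deck transformations. A peripheral arc $(x,y)$ has \textbf{length} $y-x$, which lies between $2$ and $n$. The arc $(x-1,x+1)$ cuts off an ear with \textbf{tip} $x$.

\begin{lemma}\label{lem:count}
If every peripheral arc of $\T$ has length 2, then
$$d(\T)\ge n+k(\T)+m(\T)-2.$$
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-.5,0)--(6.5,0);
\draw[line width=2.2pt] (1,0)--(4,0);
\foreach \x in {0,2,4,5,6} \draw (\x,0)--(\x,1.1);
\foreach \x in {0,2} \draw (\x,0) to[bend left=70] (\x+2,0);
\foreach \x in {0,1,3,5,6} \draw[dashed] (\x,0)--(\x,-1.1);
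\foreach \x in {1,3} \draw[dashed] (\x,0) to[bend right=70] (\x+2,0);
\foreach \x in {0,...,6} \fill (\x,0) circle (2.4pt);
\node at (1,.28) {\small $1$};
\node at (3,.28) {\small $3$};
\node at (-1,.6) {$\T$};
\node at (-1,-.6) {$\rho\T$};
\end{tikzpicture}
\caption{The case $n=6$ and $B=\{1,3\}$, with $\rho\T$ reflected below the boundary. Radii are vertical and special segments are thick.}
\label{fig:special}
\end{figure}

\begin{proof}
Write $k=k(\T)$ and $m=m(\T)$. Let $B$ be the set of tips of ears of $\T$, and let $t=|B|$. The points without a radius are those of $B$ in $\T$, and those of $B+1$ in $\rho\T$. These two sets are disjoint, and $n=k+t$. Call a segment \textbf{special} if it joins a point of $B$ to a point of $B+1$ (see Figure~\ref{fig:special}). There are $t+m$ special segments: $(x,x+1)$ for each $x\in B$, and $(x+1,x+2)$ whenever $x,x+2\in B$.

In any triangulation, say that a segment $(x,x+1)$ points \textbf{left}, \textbf{right}, or \textbf{up} according as the third vertex of its triangle is less than $x$, an integer greater than $x+1$, or $\infty$. A flip takes place in a quadrilateral $w<x<y<z\le\infty$, and we call it \textbf{radial} if $z=\infty$. A radial flip creates or removes one radius, and the other flips do not change the radii. Among the sides of the quadrilateral, only $(x,y)$ can switch directly between left and right, and only if the flip is not radial.

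Take a sequence of flips from $\T$ to $\rho\T$, and fix a moment at which there is exactly one radius. Suppose that $p$ flips create a radius before this moment and $p'$ flips remove a radius after it. Both $\T$ and $\rho\T$ have $k$ radii, so the number of radial flips is
$$(k-1+2p)+(k-1+2p').$$

When a segment points up, both of its endpoints have radii. If a special segment points up at or before the fixed moment, then its endpoint in $B$ has gained a radius in one of the $p$ flips. If it points up later, then its endpoint in $B+1$ must lose a radius in one of the $p'$ flips. Each marked point lies on two segments, so at most $2p+2p'$ special segments ever point up.

One endpoint of a special segment is a tip in $\T$, and the other is a tip in $\rho\T$. So the segment points left in one of these triangulations and right in the other. If it never points up, it switches directly, and this takes a nonradial flip of its own. The total number of flips is therefore at least
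\[(2k-2+2p+2p')+(t+m-2p-2p')=n+k+m-2.\qedhere\]
\end{proof}

To reduce to this case we use contraction, as in \cite{Pournin,PP}. For $n\ge3$, \textbf{contracting} a segment shrinks it to a point and collapses its triangle to a single edge. This turns each triangulation into a triangulation of the disk with $n-1$ marked points, and it preserves the property of having exactly one radius. A flip \textbf{disappears} if two vertices of its lifted quadrilateral are identified, since its two triangulations then have the same image. Every other flip remains a flip.

\begin{theorem}\label{thm:disk_lower}
Every triangulation $\T$ of the punctured disk satisfies
$$d(\T)\ge n+\tau(\T)+k(\T)+m(\T)-2.$$
\end{theorem}

\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:count}, we may assume that some peripheral arc has length at least 3. Let $\gamma$ be a shortest such arc. The other two sides of the triangle beneath $\gamma$ have length at most 2. After translating the labels, we are in one of two cases.
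\begin{itemize}
\item[a)] The arc $\gamma$ has length 3 and covers one ear, with tip $1$. Contract $(1,2)$.
\item[b)] We have $\gamma=(0,4)$, covering two ears with tips $1$ and $3$. Contract $(1,2)$ and $(2,3)$.
\end{itemize}
The image $\T'$ of $\T$ is obtained by cutting off these ears, so $k$ and $m$ are unchanged. The sum $n+\tau$ drops by 1 in case a), and by 3 in case b).

Each arc of $\T'$ comes from an arc of $\T$ with no endpoint $x$ for which $(x,x+1)$ is contracted. On such arcs, contraction commutes with $\rho$. Hence the image of $\rho\T$ is $\rho\T'$, and a sequence of flips realizing $d(\T)$ contracts to one of length at least $d(\T')$. It suffices to show that at least one flip disappears in case a), and at least three in case b).

The arc $(0,2)$ crosses $(1,3)\in\rho\T$, so it is flipped at some time. Its quadrilateral contains $1$ and $2$, so this flip disappears. This settles case a).

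In case b), a flip of $(2,4)$ occurs and disappears for the same reason. Moreover, some flip creates the triangle $(1,3,5)$ of $\rho\T$, and this flip disappears because $1$ and $3$ are identified. It differs from the other two, since flipping an arc of length 2 creates only triangles that have a segment as a side.
\end{proof}

\subsection{Construction of minimal length maximal green sequences}

Fix $W(k,I)$ and split $I$ into
$$E=\{i\in I: i+1\notin I\},\qquad J=\{j\in I: j+1\in I\}.$$
Then $|J|=m$, the number of vertices $a_i$ of degree 4. The pairs $\{a_i,a_{i+1}\}$ with $i\in E$ are disjoint, and they contain no $a_j$ with $j\in J$. In the cyclic list $a_1,\dots,a_k$, replace each of these pairs by its sum. Call the resulting cyclic list $x_1,\dots,x_q$, where $q=k-|E|\ge2$, and put $y_h=x_h+\cdots+x_q$. Our sequence has five parts:
\begin{itemize}
\item[(1)] $a_{i+1},\,b_i$ for each $i\in E$;
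\item[(2)] $y_q,y_{q-1},\dots,y_2,\ x_1,x_2,\dots,x_{q-1}$;
\item[(3)] $a_i$ for each $i\in E$;
\item[(4)] $a_j+b_j$ for each $j\in J$;
\item[(5)] $b_j$ for each $j\in J$.
\end{itemize}
Part (2) is the familiar maximal green sequence of an oriented cycle (compare \cite[Lemma~4.1]{BM}).

\begin{example}
For $W(3,\{1,2\})$, take $x_1=a_1$ and $x_2=a_2+a_3$. The sequence is $(a_3,\ b_2,\ a_2+a_3,\ a_1,\ a_2,\ a_1+b_1,\ b_1)$.
\end{example}

\begin{theorem}\label{thm:disk_upper}
Parts (1)--(5) form a maximal green sequence of $W(k,I)$ of length $(k+|I|)+k+m-2$.
\end{theorem}

\begin{proof}
The length is $3|E|+2q-2+2|J|=2k-2+|I|+m$. We follow the $\bc$-vectors using Lemma~\ref{lem:rule}. With the convention that $\bc(b_i)=0$ for $i\notin I$, we have
\begin{align*}
\omega(\bc,a_i)&=\bc(a_{i-1})-\bc(b_{i-1})+\bc(b_i)-\bc(a_{i+1}),\\
\omega(\bc,b_i)&=\bc(a_{i+1})-\bc(a_i).
\end{align*}
Each mutation negates its own term, and we mention only the other vectors that change.

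\emph{Part (1).} Since $i+1\notin I$, mutating $a_{i+1}$ changes only $a_i$, which becomes $a_i+a_{i+1}$. Mutating $b_i$ then changes nothing else. We reach the vectors
$$x_1,\dots,x_q,\qquad -a_{i+1},\ -b_i\quad(i\in E),\qquad b_j\quad(j\in J).$$

\emph{Part (2).} Let $V$ be the span of $x_1,\dots,x_q$. For $\beta=\sum\beta_hx_h\in V$, with indices modulo $q$, we have
$$\omega(\beta,x_h)=\beta_{h-1}-\beta_{h+1},\qquad \omega(\beta,y_h)=\beta_{h-1}+\beta_h-\beta_q-\beta_1.$$
Just before $y_h$ is mutated, the $\bc$-vectors in $V$ are $x_1,\dots,x_{h-1},y_h$ and, if $h<q$, also $-y_{h+1},x_{h+1},\dots,x_{q-1}$. This follows by descending induction on $h$: among these vectors, the mutation only changes $x_{h-1}$ to $y_{h-1}$ if $h>2$, and $-y_{h+1}$ to $x_h$ if $h<q$. After $y_2$, we have $x_1,\dots,x_{q-1},-y_2$. Mutating $x_1$ changes nothing else in $V$, and mutating $x_h$ for $h=2,\dots,q-1$ only changes $-y_h$ to $-y_{h+1}$. So the vectors in $V$ end as $-x_1,\dots,-x_q$.

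For $i\in E$, the vector $-b_i$ is $\omega$-orthogonal to $V$ and does not change. Each remaining vector $\bp$ is associated with an index $h$: either $\bp=-a_{i+1}$ and $x_h=a_i+a_{i+1}$, or $\bp=b_j$ and $x_h=a_j$. In both cases, for $\beta\in V$,
$$\omega(\bp,\beta)=\beta_h-\beta_{h+1},\qquad \omega(\bp+x_h,\beta)=\beta_h-\beta_{h-1}.$$
Each term of part (2) is a sum over an interval of indices. The term $x_h$ is the first whose interval ends at $h$, and the last whose interval starts at $h$. Hence $\bp$ changes exactly once, to $\bp+x_h$. We reach
$$-x_1,\dots,-x_q,\qquad a_i,\ -b_i\quad(i\in E),\qquad a_j+b_j\quad(j\in J).$$

\emph{Part (3).} Since $i-1\notin E$ and $i+1\notin I$, mutating $a_i$ only changes $-a_i-a_{i+1}$ to $-a_{i+1}$. We reach
$$-a_1,\dots,-a_k,\qquad -b_i\quad(i\in E),\qquad a_j+b_j\quad(j\in J).$$

\emph{Parts (4) and (5).} We have
$$\omega(\bc,a_j+b_j)=\bigl(\bc(a_{j-1})-\bc(b_{j-1})\bigr)-\bigl(\bc(a_j)-\bc(b_j)\bigr).$$
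Since $j-1\notin E$, mutating $a_j+b_j$ only changes $-a_j$ to $b_j$. After part (4), no vector has a positive coordinate at any of $a_1,\dots,a_k$. So mutating $b_j$ only changes $-a_j-b_j$ to $-a_j$. All vertices are now red.
\end{proof}

\section{Quivers of mutation type $\widetilde{\mathbb{A}}(n_1,n_2)$}\label{sec:A}

We count oriented 3-cycles by their vertex sets, so a 3-cycle containing a double arrow counts once.

\begin{theorem}[{\cite[Theorem~9.4]{GMS}}]\label{thm:A}
If $Q$ is of mutation type $\widetilde{\mathbb{A}}(n_1,n_2)$, then
$$\ell(Q)=|Q_0|+|\{\text{3-cycles in }Q\}|.$$
\end{theorem}

\begin{proof}
Write $Q=Q_\T$ for a triangulation $\T$ of the annulus. The bridges form a cycle $H$ in the underlying graph of $Q$, possibly of length 2, with one arrow $\alpha$ for each triangle between consecutive bridges. The arrow $\alpha$ is \textbf{clockwise} or \textbf{counterclockwise} according to which boundary component contains the ends of the third side of this triangle. Both directions occur, so $H$ has no oriented cycle. If the third side is an arc $z_\alpha$, then it forms a 3-cycle with $\alpha$.

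Let $C$ be the full subquiver on $H$ and the vertices $z_\alpha$. All other arcs lie in the polygons cut off by the $z_\alpha$. So $Q$ is grown from $C$, and $Q$ has $\tau(\T)$ oriented 3-cycles. The lower bound now follows from \eqref{eq:distance} and Lemma~\ref{lem:annulus_lower}, and the upper bound from Corollary~\ref{cor:grow} and Lemma~\ref{lem:annulus_upper}.
\end{proof}

\subsection{Lower bound on the number of flips}

\begin{lemma}\label{lem:annulus_lower}
Every triangulation $\T$ of the annulus satisfies $d(\T)\ge n+\tau(\T)$.
\end{lemma}

\begin{proof}
Draw all arcs as geodesics of a hyperbolic metric in which the marked points are ideal points. We claim that near each of its ends, an arc of $\rho\T$ runs in the interior of a triangle of $\T$ that is not internal.

The marked points of the universal cover are cyclically ordered, and we write $x^+$ for the successor of $x$. Let $(x,y)$ be an arc of $\T$, and let $(x,x^+,z)$ be the triangle of $\T$ on the segment $(x,x^+)$. Since $(x,y)$ does not cross $(x^+,z)$, we meet $z$ no later than $y$ when going around from $x^+$. Also $y^+\ne x$, since $(x,y)$ is not a segment. So $y^+$ lies strictly between $z$ and $x$, and $(x^+,y^+)$ leaves $x^+$ through the interior of $(x,x^+,z)$. This proves the claim. In particular, $\T$ and $\rho\T$ share no arc.

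At each moment of a sequence of flips from $\T$ to $\rho\T$, cut the annulus along the arcs of $\T$ that have never been flipped. Call a piece \textbf{closed} if it is a union of internal triangles of $\T$. There are $\tau(\T)$ closed pieces at the start and none at the end. A flip lowers their number by at most one, and only if the flipped arc borders a closed piece. In that case, one end of the new arc runs inside that piece, so by the claim the new arc is not in $\rho\T$. Thus at least $\tau(\T)$ flips create arcs outside $\rho\T$, and at least $n$ other flips create the arcs of $\rho\T$.
\end{proof}

\subsection{Construction of minimal length maximal green sequences}

The following sequence is close to the one in \cite[Section~9.2]{GMS}, but Lemma~\ref{lem:shuffle} verifies it without any description of the intermediate quivers.

\begin{lemma}\label{lem:annulus_upper}
The quiver $C$ in the proof of Theorem~\ref{thm:A} has a maximal green sequence of length $|C_0|+|\{\text{3-cycles in }C\}|$.
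\end{lemma}

\begin{proof}
Pair each $z=z_\alpha$ with the endpoint $x$ of $\alpha$ that is reached by traversing $\alpha$ clockwise. These pairs are disjoint. Take them as blocks, and let each remaining vertex $x$ be a block with sequence $(x)$.
\begin{itemize}
\item If $\alpha\colon y\to x$ is clockwise, then the block is $x\to z$, and we give it the sequence $(z,x+z,x)$. The rest of its 3-cycle is the path $z\to y\to x$.
\item If $\alpha\colon x\to y$ is counterclockwise, then the block is $z\to x$, and we give it the sequence $(x,x+z,z)$. The rest of its 3-cycle is the path $x\to y\to z$.
\end{itemize}
Order the vertices of $H$ so that all arrows of $H$ point forward. List first the terms $z_\alpha$ with $\alpha$ clockwise. Next, for each vertex $x$ of $H$ in order, list the one or two terms involving $x$. End with the terms $z_\alpha$ with $\alpha$ counterclockwise. The paths above satisfy condition b) of Lemma~\ref{lem:shuffle}, and the remaining arrows of $H$ satisfy condition a). So this shuffle is a maximal green sequence. It has one term for each vertex and one more for each $z_\alpha$.
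\end{proof}

\section{Additional Remarks}\label{sec:remarks}

Our lower bounds apply to all sequences of flips, whether or not they are green. So in the punctured disk and in the annulus, $\ell(Q_\T)$ equals the distance from $\T$ to its tagged rotation in the unoriented exchange graph.

The proof of Lemma~\ref{lem:annulus_lower} applies unchanged to an unpunctured polygon. Together with Corollary~\ref{cor:grow}, it recovers the formula $\ell(Q)=|Q_0|+|\{\text{3-cycles in }Q\}|$ of \cite{CDRSW} for quivers of mutation type $\mathbb{A}$.

\end{document}
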